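\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\e}{{\mathbf{e}}}
\newcommand{\f}{{\mathbf{f}}}
\newcommand{\g}{{\mathbf{g}}}
\newcommand{\n}{{\mathbf{n}}}
\newcommand{\N}{{\mathbf{N}}}
\newcommand{\uu}{{\mathbf{u}}}
\newcommand{\vv}{{\mathbf{v}}}
\newcommand{\ww}{{\mathbf{w}}}
\newcommand{\mm}{{\mathbf{m}}}
\newcommand{\RR}{{\mathbf{R}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\dK}{{\mathcal{K}'}}
\newcommand{\te}{\theta_{\e}}
\newcommand{\ke}{k_{\e}}
\newcommand{\Ae}{A_{\e}}

\begin{document}

\title{A short proof of uniform convergence\\ for discrete curvatures on nets of curvature lines}
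\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauer, Polthier, and Wardetzky proved that discrete curvatures computed from the vertex stars of a net of curvature lines converge uniformly to the principal curvatures. We give a short proof based on Rodrigues' formula and the symmetry of the shape operator. It works under the original sampling condition, includes umbilical points, and yields an explicit constant.
\end{abstract}

\section{Introduction}

A basic question in \emph{discrete differential geometry} is whether the curvatures of a polyhedral surface approach those of a smooth surface under refinement. For \emph{integrated} curvatures, convergence is known in the sense of measures \citep{Fu,CSM} and in Sobolev norms \citep{HPW}. \emph{Pointwise} convergence is more delicate. It can be achieved by fitting polynomials to suitably placed points \citep{CP}, but formulas that use a fixed number of rings around a vertex fail on general meshes \citep{XXS}.

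\paragraph*{Uniform convergence by a short argument}
\citet{BPW} found a class of meshes on which one ring suffices: nets of curvature lines. At each vertex, they divide the integrated curvature of a suitable edge by twice its circumcentric area. This gives approximations $k_1,k_2$ of the principal curvatures $\kappa_1\le\kappa_2$, which are extended to the surface by assigning to each point the values at an intrinsically nearest vertex. We give a new proof of their theorem, in the following form.

\begin{theorem}\label{thm:global}
Let $M$ be a smooth, closed, oriented surface immersed in $\mathbb{E}^3$. Take a discrete net of curvature lines on $M$ whose vertex stars are oriented as in~\eqref{eqn:orientation}, have shape regularity at most $\rho$, and obey the sampling condition~\eqref{eqn:sampling}. If no edge is longer than $\epsilon$, and every point of $M$ is within intrinsic distance $\epsilon$ of a vertex, then
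\begin{align*}
\sup_{q\in M}|k_i(q)-\kappa_i(q)|\le 13\,(\K^2+\dK)\,\rho^6\,\epsilon\ ,\qquad i=1,2\ .
\end{align*}
Here $\K$ and $\dK$ are the bounds~\eqref{eqn:global} on the shape operator and its covariant derivative.
\end{theorem}

We comment on the proof and on its relation to the original one, which is the only other proof known to us.

\begin{itemize}
\item The tangent of a curvature line is an eigenvector of the shape operator. Integrating this equation shows that the \emph{chord} is an approximate eigenvector. By symmetry of the shape operator, two chords $\e,\f$ that issue from one vertex and belong to different families satisfy
\begin{align*}
(\kappa_2-\kappa_1)\,\e\cdot\f=\mathcal{O}(\epsilon^3)\ ,
\end{align*}
and this is the only term that could obstruct convergence. \citet{BPW} control the corresponding term through the geodesic curvature of the curvature lines. That curvature blows up at umbilics, and its treatment takes the Codazzi equation and a case distinction on the size of $\kappa_2-\kappa_1$. Our proof never divides by $\kappa_2-\kappa_1$, and it uses no local parameterization of $M$.

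\item Two further steps become shorter. In the area bound, the triangle inequality for angles replaces the Gauss--Bonnet theorem, a spherical convex hull argument, and the normal estimate of \citet{MT}. In the curvature estimate, the inequalities $\sin x\le x\le\tan x$ treat all three integrated curvatures at once, with no analysis of tangential components.

\item From \citet{BPW} we keep the plan of dividing a third-order error by a second-order area, the use of the two conormals of an edge, the idea of finding good edges by counting angles, and the passage from the local to the global estimate. The near orthogonality of approximate eigenvectors is a standard device in matrix perturbation theory \citep[see, e.g.,][]{DK}. Reading off a normal curvature from the height of a chord is also standard \citep[see, e.g.,][]{Taubin}.

\item The orientation condition~\eqref{eqn:orientation} says that a vertex star is not folded over. It is a standing convention in \citet[Section~2.2]{BPW}, and their proof relies on it. They present it as a consequence of the sampling condition. We list it among the hypotheses because it is not such a consequence, and the theorem is false without it; see Section~\ref{subsec:folds}.
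\end{itemize}

\paragraph*{Related approaches}
Away from umbilics, \citet{BT} approximate nets of curvature lines by circular nets and recover principal directions from circles. On general meshes, \citet{HP} obtain pointwise approximations of the shape operator from weakly defined ones. Dihedral angles and distances between circumcenters also define the discrete bending energy whose $\Gamma$-convergence to the Willmore energy was shown by \citet{GO}. None of these results is used below.

\section{Discrete curvatures on nets of curvature lines}\label{sec:definitions}

This section fixes notation. The notions of curvature, area, and net are those of \citet{BPW}.

\subsection{Edge-based discrete curvatures}

\paragraph*{Integrated curvatures}
Let $\e,\f,\g$ be vectors at a common point, and consider the two triangles spanned by $(\e,\f)$ and $(\e,\g)$. Their coherently oriented unit normals are
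\begin{align*}
\N_\f=\frac{\e\times\f}{\|\e\times\f\|}\quad\text{and}\quad\N_\g=\frac{\g\times\e}{\|\g\times\e\|}\ .
\end{align*}
The \emph{conormals} $\uu_\f,\uu_\g$ are the unit vectors orthogonal to $\e$ that point from the common edge into the two triangles. Let $\te\in(-\pi,\pi)$ be the signed angle between $\N_\f$ and $\N_\g$, positive if the triangles bend towards their normals. If $\N$ is the unit bisector of the two normals, then in the plane orthogonal to $\e$ we read off
\begin{align}\label{eqn:hinge}
\uu_\f+\uu_\g=2\sin\frac{\te}{2}\,\N\quad\text{and}\quad\N_\f+\N_\g=2\cos\frac{\te}{2}\,\N\ .
\end{align}
The \emph{integrated curvature} $\ke$ of the edge is any one of the three numbers
\begin{align}\label{eqn:ke}
2\sin\frac{\te}{2}\,\|\e\|\ ,\qquad\te\,\|\e\|\ ,\qquad 2\tan\frac{\te}{2}\,\|\e\|\ .
\end{align}
The second always lies between the other two.

\paragraph*{Circumcentric areas}
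Let $\alpha_\e$ and $\beta_\e$ be the angles opposite to $\e$, at the tips of $\f$ and $\g$. The circumcenters of the two triangles have signed distances $h_\f=\frac12\|\e\|\cot\alpha_\e$ and $h_\g=\frac12\|\e\|\cot\beta_\e$ from the common edge. The dual edge thus has signed length $h_\f+h_\g$, and the \emph{circumcentric area} is
\begin{align}\label{eqn:area}
\Ae=\frac12\|\e\|\,(h_\f+h_\g)=\frac14\|\e\|^2(\cot\alpha_\e+\cot\beta_\e)\ .
\end{align}

\subsection{The local error estimate}

Let $M$ be as in Theorem~\ref{thm:global}, with unit normal $\n$ and shape operator $S=-d\n$. A \emph{discrete net} is a cell decomposition of $M$ with smoothly embedded edges, in which the attaching maps are homeomorphisms and two cells meet in a single cell or not at all. It is a \emph{net of curvature lines} if the tangent of each edge is everywhere an eigenvector of $S$, every non-umbilical vertex has valence four, and every umbilical vertex has valence at least three. Through a non-umbilical vertex there is exactly one curvature line for each of the principal directions $\vv_1,\vv_2$. The four edges therefore leave it in the directions $\vv_1,\vv_2,-\vv_1,-\vv_2$, in this cyclic order.

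\paragraph*{Vertex stars}
Fix a vertex $p$. For an edge $e$ at $p$, the \emph{edge vector} $\e$ is the chord from $p$ to the other endpoint of $e$. The triangles spanned by cyclically consecutive edge vectors form the \emph{star} of $p$. As in \citet{BPW}, the two neighbors $\f,\g$ of each edge vector $\e$ are taken to lie on opposite sides of it, and are named so that
\begin{align}\label{eqn:orientation}
\n_p\cdot(\e\times\f)>0>\n_p\cdot(\e\times\g)\ .
\end{align}
The quantities $\ke$ and $\Ae$ always refer to this star.

\begin{definition}[discrete principal curvatures]\label{def:k}
If $p$ is non-umbilical, select among the two edges tangent to $\vv_1$ one with the largest $\Ae$, and put
\begin{align*}
k_2(p)=\frac{\ke}{2\Ae}\ .
\end{align*}
Define $k_1(p)$ in the same way from the two edges tangent to $\vv_2$. If $p$ is umbilical, select among all edges at $p$ one with the largest $\Ae$, and put $k_1(p)=k_2(p)=\ke/(2\Ae)$. The selected edges are called \emph{area maximizing}.
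\end{definition}

\paragraph*{Global constants}
In terms of operator norms, we set
\begin{align}\label{eqn:global}
\K=\max_M\|S\|\ ,\qquad\dK=\max_{\vv\in TM,\ \|\vv\|=1}\|\nabla_\vv S\|\ ,\qquad L=\K^2+\dK\ .
\end{align}

\paragraph*{Local constants and sampling condition}
At the vertex $p$, let $\epsilon$ be the length of the longest curved edge. The \emph{shape regularity} is the least $\rho\ge1$ for which all consecutive edge vectors $\e,\f$ satisfy
\begin{align}\label{eqn:shape}
\frac{\epsilon}{\rho}\le\|\e\|\le\epsilon\quad\text{and}\quad\sin\angle(\e,\f)\ge\frac1\rho\ .
\end{align}
The \emph{sampling condition} at $p$ is
\begin{align}\label{eqn:sampling}
\K\epsilon\le\frac{1}{16\rho^2}\ .
\end{align}

\begin{theorem}[local error estimate]\label{thm:local}
Let $p$ be a vertex of a discrete net of curvature lines on $M$ at which \eqref{eqn:orientation} and~\eqref{eqn:sampling} hold. For each of the three choices in~\eqref{eqn:ke},
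\begin{align*}
|k_i(p)-\kappa_i(p)|\le12\,L\rho^6\epsilon\ ,\qquad i=1,2\ .
\end{align*}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
If $\ww$ is a parallel unit field along a unit speed geodesic, then the derivative of $S\ww\cdot\ww$ is at most $\dK$ in absolute value. Since $\kappa_1$ and $\kappa_2$ are the minimum and maximum of $S\ww\cdot\ww$ over unit tangent vectors, both are $\dK$-Lipschitz. Let $q\in M$, and let $p$ be the nearest vertex from which $q$ takes its values. The local constants at $p$ are bounded by the global $\epsilon$ and $\rho$, so
\[
|k_i(q)-\kappa_i(q)|\le|k_i(p)-\kappa_i(p)|+|\kappa_i(p)-\kappa_i(q)|\le12L\rho^6\epsilon+\dK\epsilon\le13L\rho^6\epsilon\ .\qedhere
\]
\end{proof}

\section{Proof of the local error estimate}\label{sec:proof}

We first bound the denominator in Definition~\ref{def:k} from below (Section~\ref{subsec:area}). We then estimate the numerator (Section~\ref{subsec:curvature}) and divide (Section~\ref{subsec:end}). Section~\ref{subsec:folds} discusses condition~\eqref{eqn:orientation} and is not part of the proof.

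\paragraph*{Standing assumptions}
In Sections~\ref{subsec:area}--\ref{subsec:end}, $p$ is a vertex as in Theorem~\ref{thm:local}, placed at the origin, and $\epsilon,\rho$ are its local constants.

\subsection{A lower bound for circumcentric areas}\label{subsec:area}

\begin{proposition}\label{prop:area}
Every area maximizing edge satisfies $\Ae\ge\epsilon^2/(6\rho^4)$.
\end{proposition}

We need to know that the edge vectors are nearly tangent to $M$.

\begin{lemma}[slope of a chord]\label{lemma:slope}
Each edge vector at $p$ makes an angle of at most $\K\epsilon$ with $T_pM$.
\end{lemma}

\begin{proof}
Join $p$ to the other endpoint of the edge by a shortest geodesic $c$ of unit speed. Its length is at most $\epsilon$, and $\|c''\|\le\K$. Hence $c'$ stays in the cone of vectors that make an angle of at most $\K\epsilon$ with $c'(0)\in T_pM$. As $\K\epsilon<\frac\pi2$, this cone is convex, so it contains $\e=\int c'$.
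\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:area}]
Put $\sigma_\e=\pi-\alpha_\e-\beta_\e$. If $\sigma_\e>0$, then $\cot'\le-1$ gives
\begin{align*}
\cot\alpha_\e+\cot\beta_\e=\cot\alpha_\e-\cot(\alpha_\e+\sigma_\e)\ge\sigma_\e\ ,
\end{align*}
and hence $\Ae\ge\sigma_\e\epsilon^2/(4\rho^2)$. It is therefore enough to find, among the competing edges, one with $\sigma_\e\ge3/(4\rho^2)$. Let $\gamma_1,\dots,\gamma_m$ be the angles at $p$ of the triangles in the star.

If $p$ is umbilical, all $m$ edges compete. Summing the angles of all triangles gives $\sum_\e\sigma_\e=\sum_j\gamma_j\ge m/\rho$, so some edge has $\sigma_\e\ge1/\rho$.

Otherwise $m=4$, and two opposite edges $\e,\e'$ compete. Each triangle contains exactly one of them; let $\omega_j$ be its angle at the tip of that edge. Summing the angles of the four triangles now gives
\begin{align*}
\sigma_\e+\sigma_{\e'}=\sum_j\omega_j+\sum_j\gamma_j-2\pi\ .
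\end{align*}
The side opposite to $\omega_j$ has length at least $\epsilon/\rho$, and the side opposite to $\gamma_j$ has length at most $2\epsilon$. By the law of sines, $\omega_j\ge\sin\omega_j\ge1/(2\rho^2)$. Next, project the edge vectors to $T_pM$. By~\eqref{eqn:orientation}, consecutive projections always turn in the same sense, so the four angles between them add up to a positive multiple of $2\pi$. By Lemma~\ref{lemma:slope} and the triangle inequality for angles, each of these angles exceeds the corresponding $\gamma_j$ by at most $2\K\epsilon$. Thus, by~\eqref{eqn:sampling},
\begin{align*}
\sigma_\e+\sigma_{\e'}\ge\frac{2}{\rho^2}-8\K\epsilon\ge\frac{3}{2\rho^2}\ ,
\end{align*}
and one of $\e,\e'$ is as required.
\end{proof}

\subsection{An estimate for integrated curvatures}\label{subsec:curvature}

For an edge $e$ at $p$, let $\lambda_\e$ be the principal curvature at $p$ that belongs to the tangent of $e$. In this section it makes no difference whether $p$ is umbilical.

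\begin{proposition}\label{prop:curvature}
If the two neighbors of an edge vector $\e$ satisfy $\lambda_\f=\lambda_\g=\kappa$, then
\begin{align*}
|\ke-2\Ae\kappa|\le4L\rho^2\epsilon^3\ .
\end{align*}
\end{proposition}

We consider in turn one chord, one triangle, and the pair of triangles at $\e$. Throughout, we regard $S$ as a symmetric operator on $\mathbb{R}^3$ by setting $S\n=0$.

\begin{lemma}[one chord]\label{lemma:chord}
For each edge vector $\e$ at $p$, the remainders
\begin{align*}
\RR_\e=S_p\e-\lambda_\e\e\quad\text{and}\quad r_\e=\n_p\cdot\e-\tfrac12\lambda_\e\|\e\|^2
\end{align*}
satisfy $\|\RR_\e\|\le L\epsilon^2$ and $|r_\e|\le\frac16L\epsilon^3$.
\end{lemma}

\begin{proof}
Let $c:[0,l]\to M$ be the curved edge with unit speed, so that $c(0)=0$, $c(l)=\e$, and $l\le\epsilon$. Primes denote derivatives along $c$. We have $Sc'=\lambda c'$, where $\lambda=Sc'\cdot c'$ and $\lambda(0)=\lambda_\e$. Equivalently, $\n'=-\lambda c'$, which is Rodrigues' formula.

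The tangential block of the symmetric operator $S'$ is $\nabla_{c'}S$. Its remaining entries are given by $S'\n=-S\n'=S^2c'$, a tangent vector of length at most $\K^2$. Hence $\|S'\|\le L$. Since $Sc'\cdot c''=\lambda\,c'\cdot c''=0$, we also have $|\lambda'|=|S'c'\cdot c'|\le L$. At the parameter $s$, it follows that
\begin{align}\label{eqn:tangent}
\|S_pc'-\lambda_\e c'\|=\|(S_p-S)c'+(\lambda-\lambda_\e)c'\|\le2Ls\ .
\end{align}
Integration over $[0,l]$ gives the first bound.

The vector $\mm=\n_p-\n-\lambda_\e c$ vanishes at $s=0$ and has derivative $(\lambda-\lambda_\e)c'$, so $\|\mm\|\le\frac12Ls^2$. As $\n\cdot c'=0$,
\begin{align*}
\left(\n_p\cdot c-\tfrac12\lambda_\e\|c\|^2\right)'=\mm\cdot c'\ .
\end{align*}
Integration over $[0,l]$ gives the second bound.
\end{proof}

\begin{lemma}[one triangle]\label{lemma:triangle}
If $\f$ is either neighbor of $\e$, then $|\n_p\cdot\uu_\f-\lambda_\f h_\f|\le\frac43L\rho^2\epsilon^2$.
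\end{lemma}

\begin{proof}
Write $\f=t\e+d\uu_\f$, where $t=\e\cdot\f/\|\e\|^2$ and $d=\|\f\|\sin\angle(\e,\f)$. The angle opposite to $\e$ has cotangent $\f\cdot(\f-\e)/(d\|\e\|)$, so $2dh_\f=\|\f\|^2-\e\cdot\f$. Therefore
\begin{align*}
d\,(\n_p\cdot\uu_\f-\lambda_\f h_\f)
&=\n_p\cdot\f-t\,\n_p\cdot\e-\tfrac12\lambda_\f\left(\|\f\|^2-\e\cdot\f\right)\\
&=r_\f-t\,r_\e+\tfrac12(\lambda_\f-\lambda_\e)\,\e\cdot\f\\
&=r_\f-t\,r_\e+\tfrac12(\RR_\e\cdot\f-\e\cdot\RR_\f)\ ,
\end{align*}
where the last step is the symmetry $S_p\e\cdot\f=\e\cdot S_p\f$. By~\eqref{eqn:shape}, both $1/d$ and $|t|/d$ are at most $\rho^2/\epsilon$. Dividing by $d$ and applying Lemma~\ref{lemma:chord}, we obtain the bound $(\frac16+\frac16+1)L\rho^2\epsilon^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curvature}]
Put $x=\n_p\cdot(\uu_\f+\uu_\g)$. Lemma~\ref{lemma:triangle}, applied to both triangles, gives
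\begin{align}\label{eqn:first}
|x-\kappa(h_\f+h_\g)|\le\tfrac83L\rho^2\epsilon^2\ .
\end{align}
It remains to compare $x$ with $\ke/\|\e\|$. Let $\tau=\rho\K\epsilon\le\frac1{16}$, and let hats denote normalized vectors. Lemma~\ref{lemma:slope} bounds $|\n_p\cdot\hat\e|$ and $|\n_p\cdot\hat\f|$ by $\K\epsilon\le\tau$. With $\gamma=\angle(\e,\f)$ we have $\uu_\f=(\hat\f-\cos\gamma\,\hat\e)/\sin\gamma$, so $|\n_p\cdot\uu_\f|\le2\rho\K\epsilon=2\tau$. The frame $(\hat\e,\uu_\f,\N_\f)$ is orthonormal, and $\n_p\cdot\N_\f>0$ by~\eqref{eqn:orientation}. Hence
\begin{align*}
\n_p\cdot\N_\f\ge(\n_p\cdot\N_\f)^2\ge1-5\tau^2\ .
\end{align*}
The same bounds hold for $\g$. Thus $|x|\le4\tau$, and the second identity in~\eqref{eqn:hinge} yields
\begin{align}\label{eqn:bisector}
1\ge\n_p\cdot\N\ge\cos\frac{\te}{2}\;\n_p\cdot\N\ge1-5\tau^2\ .
\end{align}
By the first identity in~\eqref{eqn:hinge}, each of the three choices of $\ke/\|\e\|$ lies between
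\begin{align*}
2\sin\frac{\te}{2}=\frac{x}{\n_p\cdot\N}\quad\text{and}\quad2\tan\frac{\te}{2}=\frac{x}{\cos\frac{\te}{2}\;\n_p\cdot\N}\ .
\end{align*}
Both denominators are controlled by~\eqref{eqn:bisector}, so
\begin{align}\label{eqn:second}
\left|\frac{\ke}{\|\e\|}-x\right|\le4\tau\,\frac{5\tau^2}{1-5\tau^2}\le\tfrac43\tau^2\le\tfrac43L\rho^2\epsilon^2\ .
\end{align}
Add \eqref{eqn:first} and~\eqref{eqn:second}, multiply by $\|\e\|\le\epsilon$, and use~\eqref{eqn:area}.
\end{proof}

\subsection{Combining the estimates}\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\e$ be the area maximizing edge that defines $k_i(p)$. Its neighbors satisfy $\lambda_\f=\lambda_\g=\kappa_i(p)$: at a non-umbilical vertex both are tangent to $\vv_i$, and at an umbilical vertex there is only one principal curvature. Propositions~\ref{prop:area} and~\ref{prop:curvature} give
\[
|k_i(p)-\kappa_i(p)|=\frac{|\ke-2\Ae\kappa_i(p)|}{2\Ae}\le4L\rho^2\epsilon^3\cdot\frac{3\rho^4}{\epsilon^2}=12L\rho^6\epsilon\ .\qedhere
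\]
\end{proof}

\begin{remark*}
The vector-valued version, with $\ke\N$ in place of $\ke$, follows as well. By~\eqref{eqn:bisector} we have $\|\N-\n_p\|^2\le10\tau^2$, and hence $\|k_i(p)\N-\kappa_i(p)\n_p\|\le16L\rho^6\epsilon$.
\end{remark*}

\subsection{The orientation condition}\label{subsec:folds}

\paragraph*{Away from umbilics}
If $\kappa_2(p)-\kappa_1(p)\ge4L\epsilon$, then the sampling condition does imply~\eqref{eqn:orientation}. Consider the edge $c$ with $c'(0)=\vv_1$. Inequality~\eqref{eqn:tangent} was proved without~\eqref{eqn:orientation}, and its $\vv_2$-component gives $|c'\cdot\vv_2|\le\frac12$. Moreover, $|c'\cdot\n_p|\le\|\n_p-\n\|\le\K\epsilon\le\frac1{16}$. By continuity, $c'\cdot\vv_1>\frac12$ along the whole edge. The projection of $\e$ to $T_pM$ therefore makes an angle of less than $\frac\pi4$ with $c'(0)$. The same holds for the other three edges. Consecutive initial tangents are orthogonal, so \eqref{eqn:orientation} follows.

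\paragraph*{A folded star}
In general, \eqref{eqn:orientation} cannot be omitted from either theorem. On the unit sphere, every net is a net of curvature lines. Project a fine regular subdivision of the icosahedron radially to the sphere. Near the center of a face, pick adjacent triangles $abc$ and $acd$, and let $h$ be the length of $ac$. After scaling by $1/h$, both triangles become equilateral as $h\to0$.

Insert a vertex $p$ within $o(h)$ of the center of $acd$, off the plane through $a,b,c$. Redraw the edge $ac$ as a smooth arc of length $\mathcal{O}(h)$ inside the quadrilateral $apcd$, and join $p$ to $a,b,c$ by geodesic arcs. Combinatorially, this splits the cell $abc$ into three, so the result is again a net. The new angles between consecutive edge vectors tend to $30^\circ$, $60^\circ$, $90^\circ$, or $120^\circ$, and all lengths are comparable to $h$. Hence $\rho$ stays bounded, and for small $h$ all hypotheses of Theorem~\ref{thm:global} except~\eqref{eqn:orientation} hold with $\epsilon=\mathcal{O}(h)$.

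In the star of $p$, the angles opposite to $pb$ tend to $90^\circ$, while those opposite to $pa$ and $pc$ tend to $30^\circ$. The area maximizing edge is thus $pa$ or $pc$, and its area is comparable to $h^2$. In the limit, its two triangles lie on the same side of it. So $|\te|\to\pi$ and $|k_i(p)|\to\infty$, whereas $|\kappa_i|=1$.

It does not help to turn each triangle normal towards $\n_p$ separately. The normal of an inscribed triangle is parallel to the radius through its circumcenter, and $a,b,c,p$ are concyclic in the rescaled limit. That convention would therefore give $\te=o(h)$ and $k_i(p)\to0$.

\begin{thebibliography}{12}

\bibitem[Bauer et~al.(2010)Bauer, Polthier, and Wardetzky]{BPW}
U.~Bauer, K.~Polthier, and M.~Wardetzky.
\newblock Uniform convergence of discrete curvatures from nets of curvature lines.
\newblock \emph{Discrete Comput. Geom.}, 43(4):798--823, 2010. arXiv:0901.2822.

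\bibitem[Bobenko and Tsarev(2007)]{BT}
A.~I. Bobenko and S.~P. Tsarev.
\newblock Curvature line parametrization from circle patterns.
\newblock arXiv:0706.3221, 2007.

\bibitem[Cazals and Pouget(2005)]{CP}
F.~Cazals and M.~Pouget.
\newblock Estimating differential quantities using polynomial fitting of osculating jets.
\newblock \emph{Comput. Aided Geom. Des.}, 22(2):121--146, 2005.

\bibitem[Cohen-Steiner and Morvan(2006)]{CSM}
D.~Cohen-Steiner and J.-M. Morvan.
\newblock Second fundamental measure of geometric sets and local approximation of curvatures.
\newblock \emph{J. Differential Geom.}, 74(3):363--394, 2006.

\bibitem[Davis and Kahan(1970)]{DK}
C.~Davis and W.~M. Kahan.
\newblock The rotation of eigenvectors by a perturbation. III.
\newblock \emph{SIAM J. Numer. Anal.}, 7(1):1--46, 1970.

\bibitem[Fu(1993)]{Fu}
J.~H.~G. Fu.
\newblock Convergence of curvatures in secant approximations.
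\newblock \emph{J. Differential Geom.}, 37:177--190, 1993.

\bibitem[Gladbach and Olbermann(2020)]{GO}
P.~Gladbach and H.~Olbermann.
\newblock Approximation of the Willmore energy by a discrete geometry model.
\newblock arXiv:2007.10742, 2020.

\bibitem[Hildebrandt and Polthier(2011)]{HP}
K.~Hildebrandt and K.~Polthier.
\newblock Generalized shape operators on polyhedral surfaces.
\newblock \emph{Comput. Aided Geom. Des.}, 28(5):321--343, 2011.

\bibitem[Hildebrandt et~al.(2006)Hildebrandt, Polthier, and Wardetzky]{HPW}
K.~Hildebrandt, K.~Polthier, and M.~Wardetzky.
\newblock On the convergence of metric and geometric properties of polyhedral surfaces.
\newblock \emph{Geom. Dedicata}, 123(1):89--112, 2006.

\bibitem[Morvan and Thibert(2004)]{MT}
J.-M. Morvan and B.~Thibert.
\newblock Approximation of the normal vector field and the area of a smooth surface.
\newblock \emph{Discrete Comput. Geom.}, 32(3):383--400, 2004.

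\bibitem[Taubin(1995)]{Taubin}
G.~Taubin.
\newblock Estimating the tensor of curvature of a surface from a polyhedral approximation.
\newblock In \emph{Proceedings ICCV '95}, pages 902--907, 1995.

\bibitem[Xu et~al.(2005)Xu, Xu, and Sun]{XXS}
Z.~Xu, G.~Xu, and J.-G. Sun.
\newblock Convergence analysis of discrete differential geometry operators over surfaces.
\newblock In \emph{Mathematics of Surfaces XI}, volume 3604 of \emph{LNCS}, pages 448--457. Springer, 2005.

\end{thebibliography}

\end{document}
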